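\documentclass[journal,12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}{Remark}
\newtheorem{defin}{Definition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\DeclareMathOperator{\rk}{rank}

\begin{document}

\title{On the Field Size of Static Network Codes\\ for Link Failures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies static network codes, which deliver $h$ symbols to $N$ destinations
despite the failure of any $k$ links, with no rerouting and no change of the coding
operations. The general constructions use a field that grows with the network. When links
have arbitrary capacities, a fixed field was known to suffice for two symbols, one
destination and one failure. It is shown here that the need for a growing field is governed by
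the number of failures. For two or more failures and every $h\geq4$, no fixed alphabet
suffices, even with one destination and nonlinear codes, and linear codes can require a
field whose size is polynomial in the number of links. For a single failure and all $h$ and
$N$, one finite field serves every acyclic network that meets the cut condition. This field
must depend on $h$: alphabets of size $\Omega(\sqrt h)$ can be necessary. The positive
result follows by reducing the network to a product of matrices of bounded size, and by
showing that the Zariski closures of such products form a finite semigroup whose idempotents
allow a generic step to be undone.
\end{abstract}

\section{Introduction}
A static network code~\cite{KM} protects a connection without reacting to failures. The
nodes keep applying the same operations, and only the decoders adapt. Koetter and
M\'edard~\cite{KM} proved that such a code exists whenever every failure under consideration
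leaves a flow of value $h$ to every destination. Their guarantee needs a field that is larger
than the number of failure patterns. The symbols therefore get longer as the network grows,
even if the rate, the number of destinations and the number of simultaneous failures stay
fixed.

In this paper, we ask whether this growth is necessary. We allow arbitrary integer link
capacities, so that one failure can erase many symbols at once. We find that the growth can
always be avoided for one failure, and that it cannot be avoided for two.

\subsection{Related Work}
Without failures, linear codes achieve the multicast capacity~\cite{ACLY,LYC}, and any field
with more than $N$ elements suffices, whatever the size of the network~\cite{Jaggi}.
Alphabets of size $\Omega(\sqrt N)$ can be necessary~\cite{LL}. With failures, any field
larger than $N$ times the number of failure patterns suffices~\cite{Jaggi}; see
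also~\cite{KM,HKM}. For up to $k$ failures among $|\mathcal E|$ links, this is of order
$N|\mathcal E|^k$.

If all links have unit capacity, the dependence on $|\mathcal E|$ can be removed. For one
destination it is enough to send a maximum distance separable code over $h+k$ disjoint paths,
as in diversity coding~\cite{Ayanoglu}. For several destinations, a bound independent of the
graph was given by B\'erczi-Kov\'acs~\cite{BK}; see also the bounds on the number of coding
nodes in~\cite{LSB}.

The work closest to ours is that of El Rouayheb, Sprintson and Georghiades~\cite{ESG}, who
considered non-uniform capacities. For $h=2$, one destination and one failure, they described
the minimal networks and deduced that $\F_2$ suffices. In the same setting, Babarczi et
al.~\cite{Babarczi} decomposed the connection into three subflows that carry the two symbols
and their sum. Both arguments rely on the structure of the case $h=2$. To our knowledge, it
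has remained open whether a field independent of the network exists for larger rates or for
more failures.

Our construction uses Simon's factorization forest theorem~\cite{Simon} and the degree bounds
of Heintz~\cite{Heintz}. Zariski closed semigroups of matrices and their group inverses are
classical~\cite{Putcha}, and closures of matrix products also appear in program
analysis~\cite{HOPW}. Small families of flows that survive any one failure were studied for
unit capacities in~\cite{Ahi}.

\subsection{Contributions}
Our results concern acyclic networks with integer link capacities.
\begin{enumerate}
\item For all $k\geq2$ and $h\geq4$, we construct unicast networks for which no fixed alphabet
suffices, even with nonlinear codes. Linear codes on them need a field of size
$\Omega(|\mathcal E|^{1/(2h-4)})$. The symbol length $O(\log|\mathcal E|)$ guaranteed
by~\cite{KM,Jaggi} is thus optimal for linear codes, up to a factor that depends on $h$ and
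$k$.
\item For $k=1$, we show that the binary alphabet of~\cite{ESG} does not extend to all rates.
It fails at $h=17$, and alphabets of size $\Omega(\sqrt h)$ can be necessary.
\item For $k=1$, all $h$ and $N$, and every prime $p$, we prove that one finite field of
characteristic $p$ serves all networks that meet the cut condition. The same holds for the
failure of a single node. This is an existence result, and we do not obtain a practical bound
on the size of the field.
\end{enumerate}

\subsection{Paper Organization}
Section~\ref{sec:setup} describes the model. Section~\ref{sec:lower} proves the two lower
bounds. Section~\ref{sec:single} constructs codes for a single failure from a statement on
matrix products, which is proved in Section~\ref{sec:products}. Section~\ref{sec:disc}
compares the results and treats node failures.

\section{Setup and problem formulation}
\label{sec:setup}
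We write $[n]=\{1,\ldots,n\}$ and $[i:j]=\{i,\ldots,j\}$. Vectors are rows, and $I$ is an
identity matrix. For a prime $p$, $\K$ denotes the algebraic closure of $\F_p$, and all finite
fields of characteristic $p$ are regarded as subfields of $\K$. The words open, closed and
irreducible refer to the Zariski topology over $\K$. A morphism is dominant if its image is
dense. We often use two facts: finitely many nonempty open subsets of an irreducible variety
have a nonempty intersection, and the preimage of a nonempty open set under a dominant
morphism is nonempty and open.

A network is a finite directed acyclic graph $\mathcal G=(\mathcal V,\mathcal E)$, in which
parallel links are allowed. Link $e$ has a positive integer capacity $c(e)$ and carries $c(e)$
symbols of an alphabet $\mathcal A$ of size $q\geq2$. The source $S$ has no incoming links
and holds a message $x\in\mathcal A^h$. The destinations $D_1,\ldots,D_N$ have no outgoing
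links, and each of them wants $x$. A failed link loses all its symbols and delivers an erasure
mark instead.

\begin{defin}[Static Code]
A \textbf{static code} assigns to each link one function, which computes its symbols from $x$
if the link leaves $S$, and from the inputs of its tail otherwise. The code is \textbf{linear}
if $\mathcal A=\F_q$, erased symbols are read as zeros, and all functions are linear. The code
is \textbf{$k$-robust} if, for every set of at most $k$ failed links, the inputs of each
destination determine $x$. The decoders may depend on the failed set.
\end{defin}

\begin{defin}[Feasible Network]
A network is \textbf{$(h,k)$-feasible} if, after the deletion of any set of at most $k$ links,
there is a flow of value $h$ from $S$ to each destination.
\end{defin}

Feasibility is necessary for the existence of a $k$-robust code, by the cut-set bound. It is
also sufficient over large fields~\cite{KM}. Our question is whether, for given $h$, $k$ and
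$N$, a single alphabet serves all $(h,k)$-feasible networks with $N$ destinations.

\section{Lower bounds}
\label{sec:lower}
In this section we construct networks with one destination $D$ that need large alphabets.
We begin with two or more failures.

\begin{thm}
\label{thm:two}
Let $k\geq2$, $h\geq4$ and $n\geq1$. There is an $(h,k)$-feasible network with one destination
and $(2h+3)n+h+k-1$ links on which every $k$-robust static code satisfies
\begin{equation}
\label{eq:general}
n\leq\binom{q^h}{q^2},
\end{equation}
and every $k$-robust linear code satisfies
\begin{equation}
\label{eq:linear}
n\leq\frac{(q^h-1)(q^{h-1}-1)}{(q^2-1)(q-1)}=O(q^{2h-4}).
\end{equation}
\end{thm}

\begin{figure}[t]
\centering
\begin{tikzpicture}[>=stealth,v/.style={circle,draw,minimum size=9mm,inner sep=0pt}]
\node[v] (u) at (0,0) {$u_{i-1}$};
\node[v] (a) at (3,1.2) {$a_i$};
\node[v] (b) at (3,-1.2) {$b_i$};
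\node[v] (c) at (6.5,1.2) {$a_i'$};
\node[v] (d) at (6.5,-1.2) {$b_i'$};
\node[v] (w) at (9.5,0) {$u_i$};
\draw[->,dashed] (u)--node[above]{$2$}(a);
\draw[->,dashed] (u)--node[below left]{$h-2$}(b);
\draw[->,dashed] (c)--node[above]{$2$}(w);
\draw[->,dashed] (d)--node[below right]{$h-2$}(w);
\draw[->,very thick] (a)--node[above]{$2$}(c);
\draw[->,very thick] (b)--node[above left]{$2$}(c);
\draw[->,very thick] (b)--node[below]{$h-2$}(d);
\end{tikzpicture}
\caption{Block $i$. A solid arrow is one link of the stated capacity. A dashed arrow stands
for the stated number of parallel unit links.}
\label{fig:block}
\end{figure}

\begin{proof}
It suffices to treat $k=2$. For larger $k$, add $k-2$ links of capacity $h$ from $S$ to $D$.
The new network is $(h,k)$-feasible, and letting all the added links fail turns a $k$-robust
code into a $2$-robust code for the original network.

\emph{Construction.} The network consists of a chain and a bypass. The chain joins $u_0=S$ to
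$u_n=D$ through $n$ copies of the block in Fig.~\ref{fig:block}. Block $i$ has:
\begin{itemize}
\item two unit links $u_{i-1}\to a_i$ and two unit links $a_i'\to u_i$;
\item $h-2$ unit links $u_{i-1}\to b_i$ and $h-2$ unit links $b_i'\to u_i$;
\item links $a_i\to a_i'$ and $b_i\to a_i'$ of capacity $2$, and a link $b_i\to b_i'$ of
capacity $h-2$.
\end{itemize}
The bypass has one node $o$, two links $S\to o$ of capacity $h-1$, and $h-1$ unit links
$o\to D$.

\emph{Feasibility.} An intact block carries a flow of value $h$. Every link of the block has
capacity at most $h-2$, so one failure leaves a flow of value at least $2$. The three links in
the middle of the block lie on three link-disjoint paths from $u_{i-1}$ to $u_i$, so two
failures leave a flow of value at least $1$. Thus, with $0$, $1$ or $2$ failures, the chain
carries at least $h$, $2$ or $1$ units. With $2$, $1$ or $0$ failures, the bypass carries at
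least $0$, $h-2$ or $h-1$ units. The total is at least $h$ in each case.

\emph{Structure of a robust code.} Suppose that the chain is intact. Let $\alpha_i(x)$ and
$\beta_i(x)$ be the symbols entering $a_i$ and $b_i$, and let $\alpha_i'(x)$ and $\beta_i'(x)$
be those leaving $a_i'$ and $b_i'$. If both links $S\to o$ fail, then $D$ decodes from the
chain alone. Hence the maps $(\alpha_i,\beta_i)$ and $(\alpha_i',\beta_i')$ from $\mathcal A^h$
to $\mathcal A^h$ are injective, and therefore bijective.

In particular, $\beta_i'$ takes all $q^{h-2}$ values. It is a function of $\beta_i$, which has
the same number of values, so $\beta_i$ and $\beta_i'$ determine each other. When
$b_i\to b_i'$ fails, node $b_i'$ sends some constant $\gamma_i\in\mathcal A^{h-2}$. Define
\[
\mathcal K_i=\{x\in\mathcal A^h:\ \beta_i'(x)=\gamma_i\}.
\]
Then $|\mathcal K_i|=q^2$, and $\beta_i$ is constant on $\mathcal K_i$.

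\emph{The sets $\mathcal K_i$ are distinct.} Suppose that $\mathcal K_i=\mathcal K_j$ with
$i<j$, and let the links $b_i\to b_i'$ and $a_j\to a_j'$ fail. For a message $x$, node $u_i$
receives $(\alpha_i'(x),\gamma_i)$. This is exactly what it would receive in the intact chain
for some message $\tilde x\in\mathcal K_i$. Node $b_j$ therefore receives $\beta_j(\tilde x)$.
Since $\tilde x\in\mathcal K_j$, this value does not depend on $x$. The only link leaving
$a_j$ has failed, so the outputs of block $j$, and hence of the chain, do not depend on $x$
either. The destination is left with the $h-1$ symbols of the bypass and cannot decode, a
contradiction.

Counting the subsets of size $q^2$ gives~\eqref{eq:general}. For a linear code we have
$\gamma_i=0$, so $\mathcal K_i$ is the null space of $\beta_i'$. Counting the two-dimensional
subspaces of $\F_q^h$ gives~\eqref{eq:linear}.
\end{proof}

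For a single failure, the next theorem shows that the alphabet has to grow with the rate. Its
proof places the multicast example of~\cite{LL} inside a unicast network, with one failure
playing the role of each receiver.

\begin{thm}
\label{thm:rate}
Let $m\geq2$ and $h=3\binom m2-1$. There is an $(h,1)$-feasible network with one destination
on which every $1$-robust static code has $q\geq m-1>\sqrt{2h/3}-1$.
\end{thm}

\begin{proof}
Take two unit links from $S$ to a node $o$, and one unit link from $o$ to each of the nodes
$r_1,\ldots,r_m$. For each pair $i<j$, add a node $w_{ij}$ with one unit link from $r_i$, one
unit link from $r_j$, one link of capacity $3$ from $S$, and three unit links to $D$.

The paths $S\to w_{ij}\to D$ carry $h+1$ units, and the failure of a unit link removes at most
one of them. If $S\to w_{ij}$ fails, three units are lost, and two can be sent instead through
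$r_i$ and $r_j$. Thus the network is $(h,1)$-feasible.

Let $f_i:\mathcal A^2\to\mathcal A$ be the function on the link $o\to r_i$ when both inputs of
$o$ are intact. If $S\to w_{ij}$ fails, the inputs of $D$ are determined by the values of
$f_i$ and $f_j$ together with $h-2$ other symbols. Hence $(f_i,f_j)$ takes $q^2$ values and is
a bijection of $\mathcal A^2$. Fix $\xi\in\mathcal A^2$. The $m$ sets $f_i^{-1}(f_i(\xi))$
have $q$ elements each, and any two of them meet only in $\xi$. Therefore
$1+m(q-1)\leq q^2$, that is, $q\geq m-1$.
\end{proof}

\begin{rem}
For $m=4$, Theorem~\ref{thm:rate} gives a network of rate $h=17$ that has no binary $1$-robust
code.
\end{rem}

\section{Codes over a fixed field for a single failure}
\label{sec:single}
We now show that the growth in Theorem~\ref{thm:two} never occurs for one failure.

\begin{thm}
\label{thm:main}
For every prime $p$ and all $h,N\geq1$, there is an integer $d$ such that every
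$(h,1)$-feasible network with $N$ destinations has a $1$-robust linear code over $\F_{p^d}$.
\end{thm}

The proof has two ingredients. The first lets us assume that the network is narrow, although
it may still be arbitrarily long.

\begin{lem}
\label{lem:flows}
For each destination $D$ of an $(h,1)$-feasible network, there is a family of at most $2^h$
integral flows of value $h$ from $S$ to $D$ such that every link is unused by at least one of
them.
\end{lem}

\begin{proof}
For $j=0,\ldots,h$ we construct such a family of at most $2^j$ flows of value $j$. For $j=0$,
take the zero flow.

Let $f$ be an integral flow of value $j<h$. Its residual graph has a forward arc for each link
with $f(e)<c(e)$, and a backward arc for each link with $f(e)>0$. For every link $e$ there is
a flow $g$ of value $h$ with $g(e)=0$. The difference $g-f$ is a flow of positive value in the
residual graph, and it does not use the forward arc of $e$. So no set consisting of at most
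one forward arc separates $S$ from $D$.

Give capacity $1$ to the forward arcs and capacity $2$ to the backward arcs. Every cut then
has capacity at least $2$, so there are two simple paths from $S$ to $D$ with no common
forward arc. Augmenting $f$ by one unit along either path gives an integral flow of value
$j+1$. If $f(e)=0$, then at least one of these two flows also vanishes on $e$. Replacing each
member of the family by its two augmentations completes the induction.
\end{proof}

The second ingredient concerns long products of small matrices.

\begin{defin}[Pattern]
A \textbf{pattern} of size $W$ is a $W\times W$ array with entries in $\{0,1,*\}$. We identify
it with the set of matrices obtained by replacing the stars, independently, by elements of
$\K$. For a sequence of patterns $M_1,\ldots,M_n$, we denote by $Y_{[i:j]}$ the closure of the
product set $M_iM_{i+1}\cdots M_j$.
\end{defin}

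Each $Y_{[i:j]}$ is irreducible, since it is the closure of a polynomial image of an affine
space.

\begin{defin}[Generic Pair]
Let $L$ and $R$ be irreducible closed sets of $W\times W$ matrices, and let $\Delta\geq1$. A
pair $(A,B)\in L\times R$ is \textbf{$\Delta$-generic} if every polynomial over $\F_p$ of
degree at most $\Delta$ in the $2W^2$ entries that vanishes at $(A,B)$ vanishes on all of
$L\times R$. The set of these pairs is denoted by $\Omega(L,R)$.
\end{defin}

There are only finitely many such polynomials, and $L\times R$ is irreducible. Hence
$\Omega(L,R)$ is a nonempty open subset of $L\times R$.

\begin{prop}
\label{prop:products}
For all $p$, $W$ and $\Delta$, there is an integer $d$ with the following property. For every
$n$ and all patterns $M_1,\ldots,M_n$ of size $W$, there are matrices $g_i\in M_i$ with entries
in $\F_{p^d}$ such that
\begin{equation}
\label{eq:generic}
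(g_1\cdots g_i,\ g_{i+1}\cdots g_n)\in\Omega\big(Y_{[1:i]},Y_{[i+1:n]}\big),
\qquad\forall i\in[n-1].
\end{equation}
\end{prop}

The point is that $d$ does not depend on $n$. We prove Proposition~\ref{prop:products} in
Section~\ref{sec:products}, and first use it to construct the code.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $W=Nh2^h$ and $\Delta=2h$, and let $d$ be given by Proposition~\ref{prop:products}.

\begin{itemize}
\item \textbf{Reduction.} Apply Lemma~\ref{lem:flows} to each destination. Lower the capacity
of every link to the largest value that one of these at most $N2^h$ flows takes on it, and
delete the links of capacity zero. The flows remain valid, so the reduced network is
$(h,1)$-feasible. A $1$-robust code for it gives one for the original network, by sending
zeros on the unused capacity.

List the nodes other than the destinations in a topological order $v_1=S,v_2,\ldots,v_{n-1}$.
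Let $\mathcal C_i$ be the set of links leaving $\{v_1,\ldots,v_i\}$. No link enters this set
of nodes, so each of our flows sends exactly $h$ units across $\mathcal C_i$. The total
capacity of $\mathcal C_i$ is therefore at most $W$.

\item \textbf{Encoding.} Store the symbols on $\mathcal C_i$ in a vector $s_i$ of length $W$,
padded with zeros, and let $s_0$ be the message, padded in the same way. A linear code acts by
$s_i=s_{i-1}g_i$, where $g_i$ belongs to the following pattern $M_i$. There is a star for each
pair of a symbol entering $v_i$ and a symbol leaving $v_i$; for $i=1$, the entering symbols
are those of the message. There is a $1$ that copies each symbol on
$\mathcal C_{i-1}\cap\mathcal C_i$ to its new position, where $\mathcal C_0=\emptyset$. All
other entries are zero. Conversely, every choice of the $g_i\in M_i$ defines a linear code.
Append the pattern $M_n=I$, and choose the $g_i$ over $\F_{p^d}$ as in
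Proposition~\ref{prop:products}.

\item \textbf{Decoding.} Suppose that a link $e$ with tail $v_i$ fails. This multiplies $s_i$
by the diagonal $0/1$ matrix $\Pi_e$ that sets the symbols of $e$ to zero. Destination $D_j$
receives $x\,T(A,B)$, where
\[
T(A,B)=J\,A\,\Pi_e\,B\,C_j,\qquad A=g_1\cdots g_i,\qquad B=g_{i+1}\cdots g_n .
\]
Here $J$ consists of the first $h$ rows of $I$, and the $0/1$ matrix $C_j$ selects the symbols
entering $D_j$.

The reduced network has an integral flow of value $h$ to $D_j$ that avoids $e$. Routing the
message along it is a linear code, so $T$ has rank $h$ at some point of
$Y_{[1:i]}\times Y_{[i+1:n]}$. Thus some $h\times h$ minor of $T$ does not vanish identically
on this variety. The minor is a polynomial over $\F_p$ of degree at most $2h$ in the entries
of $(A,B)$. By~\eqref{eq:generic}, it is nonzero for our code, and $D_j$ recovers $x$. The
case without a failure is the same, with $i=1$ and with $I$ in place of $\Pi_e$.
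\end{itemize}
The code is therefore $1$-robust.
\end{proof}

\section{Generic matrix products over a fixed field}
\label{sec:products}
This section proves Proposition~\ref{prop:products}. We fix $p$, $W$ and $\Delta$ throughout.
The idea is easiest to see if every pattern consists of stars only. We can then take
$g_1=a$, alternate between $z$ and $z^{-1}$, and finish with one or two further matrices.
Only a bounded number of different pairs occur in~\eqref{eq:generic}, so a bounded field
suffices. We show that every sequence of patterns can be broken, in a bounded number of
rounds, into stretches on which a similar alternation is possible.

\subsection{A Finite Semigroup of Varieties}
Let $\mathcal Y$ be the collection of the sets $Y_{[1:n]}$, over all $n\geq1$ and all sequences
of patterns of size $W$. For $Y,Z\in\mathcal Y$, let $Y\circ Z$ be the closure of the product
set $YZ$. Taking closures before multiplying does not change the closure of a product. Hence
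$\circ$ is associative, and $Y_{[1:i]}\circ Y_{[i+1:n]}=Y_{[1:n]}$. So $\mathcal Y$ is a
semigroup, with identity $\{I\}$, and each multiplication map $Y\times Z\to Y\circ Z$ is
dominant. We call $Y_{[1:n]}$ the \emph{value} of the sequence $M_1,\ldots,M_n$.

\begin{lem}
\label{lem:finite}
The semigroup $\mathcal Y$ is finite.
\end{lem}

The proof is in Appendix~\ref{app:finite}. Finiteness allows us to apply the following
theorem. A \emph{factorization tree} of a sequence is an ordered rooted tree whose leaves are
the terms of the sequence, in order. The value of a node is the value of the subsequence below
it. Each internal node must have either two children, or at least three children that all
have the same value $Y$, with $Y\circ Y=Y$.

\begin{thm}[Simon~\cite{Simon}]
\label{thm:simon}
If values are taken in a finite semigroup $\mathcal Y$, then every nonempty finite sequence
has a factorization tree of height at most $9|\mathcal Y|$.
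\end{thm}

We also need a standard fact about solving equations in an extension of bounded degree. Its
proof is recalled in Appendix~\ref{app:lift}.

\begin{lem}
\label{lem:lift}
Let $X$ be a nonempty open subset of an irreducible affine variety over $\K$, and let
$\pi:X\to Z$ be a dominant polynomial map to an irreducible affine variety. There are a
nonempty open set $Z'\subseteq Z$ and an integer $\lambda\geq1$ such that, for every power $Q$
of $p$, each point of $Z'$ with coordinates in $\F_Q$ has a preimage in $X$ with coordinates
in $\F_{Q^\lambda}$.
\end{lem}

\subsection{Undoing a Generic Step}
The matrices in a set $Y\in\mathcal Y$ may all be singular. If $Y\circ Y=Y$, there is
nevertheless a substitute $z'$ for $z^{-1}$.

\begin{lem}
\label{lem:undo}
Let $Y\in\mathcal Y$ satisfy $Y\circ Y=Y$. There are a nonempty open set $O\subseteq Y^3$ and
a morphism $O\to Y$, $(a,z,b)\mapsto z'$, given by rational functions over $\F_p$, such that
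\begin{equation}
\label{eq:undo}
azz'=a,\qquad z'zb=b,
\end{equation}
and such that $\iota(a,z,b)=(az,z',zb)$ maps $O$ bijectively onto itself.
\end{lem}

\begin{proof}
The set $Y$ is closed under multiplication, and the products of any fixed number of its
elements are dense in it. Let $r$ be the largest rank of a matrix in $Y$, and put
$Y^\circ=\{y\in Y:\rk y^2=r\}$. This set is open in $Y$.

We first check that $Y^\circ$ is nonempty. The conditions $\rk(ab)=r$ and $\rk(ba)=r$ each
define a nonempty open subset of $Y^2$, so some pair $(a,b)$ satisfies both. The Frobenius
rank inequality gives
\[
\rk(aba)\geq\rk(ab)+\rk(ba)-\rk b\geq r,\qquad
\rk(abab)\geq\rk(aba)+\rk(ab)-\rk a\geq r .
\]
Hence $ab\in Y^\circ$.

Every $y\in Y^\circ$ has $\rk y=\rk y^2=r$. It is therefore similar to a block diagonal matrix
$u\oplus0$, with $u$ invertible of size $r$. Let $y^\#$ be its group inverse, namely the
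matrix that equals $u^{-1}\oplus0$ in the same basis. It has the following properties.
\begin{itemize}
\item We have $yy^\#y=y$.
\item We have $y^\#\in Y$. Indeed, the entries of $u$ lie in a finite field, so $u^\nu=I$ for
some $\nu\geq1$, and $y^\#=y^{2\nu-1}$.
\item The map $y\mapsto y^\#$ is a morphism on $Y^\circ$, given by rational functions over
$\F_p$. Indeed, write the characteristic polynomial of $y$ as $t^{W-r}(\kappa+t\psi(t))$,
where $\kappa\neq0$. The Cayley--Hamilton theorem gives $u^{-1}=-\psi(u)/\kappa$, so
$y^\#=y\,\psi(y)^2/\kappa^2$.
\end{itemize}
Let $O=\{(a,z,b)\in Y^3:azb\in Y^\circ\}$, which is nonempty and open. On $O$, define
\[
y=azb,\qquad z'=b\,y^\#a\in Y .
\]
The matrices $a$, $z$, $b$, $zb$ and $y$ all have rank $r$. Comparing column spaces and row
spaces, we find matrices $C$, $C'$ and $C''$ with $a=yC$, $b=C'y$ and $z=zbC''$. Then
\[
azz'=yy^\#yC=a,\qquad z'zb=C'yy^\#y=b,
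\]
which is~\eqref{eq:undo}. It follows that $(az)z'(zb)=y$, so $\iota$ maps $O$ into $O$.
Applying $\iota$ twice gives
\[
\big(azz',\ zb\,y^\#az,\ z'zb\big)=(a,\ zz'z,\ b).
\]
Finally, $zz'z=z(z'zb)C''=zbC''=z$. Thus $\iota$ is an involution of $O$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:products}}
We use induction on the height of a factorization tree. The induction needs a stronger
statement, in which the product of the sequence is prescribed, and the sequence is preceded by
a matrix $A$ and followed by a matrix $B$.

\medskip\noindent
\textbf{Claim.} \emph{For every $\ell\geq0$ there are an integer $d_\ell\geq1$ and nonempty
open sets $U_\ell(L,Y,R)\subseteq L\times Y\times R$, one for each $(L,Y,R)\in\mathcal Y^3$,
with the following property. Suppose that $M_1,\ldots,M_n$ has value $Y$ and a factorization
tree of height at most $\ell$. Suppose that $(A,g,B)\in U_\ell(L,Y,R)$ has entries in $\F_Q$.
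Then there are $g_i\in M_i$ with entries in $\F_{Q^{d_\ell}}$ such that $g_1\cdots g_n=g$ and}
\begin{equation}
\label{eq:claim}
(Ag_1\cdots g_i,\ g_{i+1}\cdots g_nB)\in
\Omega\big(L\circ Y_{[1:i]},\ Y_{[i+1:n]}\circ R\big),\qquad\forall i\in[n-1].
\end{equation}

For $\ell=0$ we have $n=1$. A pattern is a closed set, so $Y=M_1$ and we can take $g_1=g$.
Hence the claim holds with $d_0=1$ and $U_0(L,Y,R)=L\times Y\times R$.

Assume the claim for $\ell$, and define the nonempty open sets
\[
U_\ell^+(L,Y,R)=\{(A,z,B)\in U_\ell(L,Y,R):\ (Az,B)\in\Omega(L\circ Y,R)\}.
\]
Consider a tree of height $\ell+1$. Let the children of its root have values $Y_1,\ldots,Y_m$,
so that $Y=Y_1\circ\cdots\circ Y_m$. Call a tuple
$(A,z_1,\ldots,z_m,B)\in L\times Y_1\times\cdots\times Y_m\times R$ \emph{admissible} if, for
every $j\in[m]$,
\begin{equation}
\label{eq:adm}
(Az_1\cdots z_{j-1},\ z_j,\ z_{j+1}\cdots z_mB)\in U_\ell^+(L_j,Y_j,R_j),
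\end{equation}
where $L_j=L\circ Y_1\circ\cdots\circ Y_{j-1}$ and $R_j=Y_{j+1}\circ\cdots\circ Y_m\circ R$.
The left side of~\eqref{eq:adm} defines a dominant map to $L_j\times Y_j\times R_j$. The
admissible tuples therefore form a nonempty open set.

Suppose that we have an admissible tuple with entries in $\F_{Q^\lambda}$ and with
$z_1\cdots z_m=g$. Apply the claim for $\ell$ to each child, with the triple
in~\eqref{eq:adm}. All the resulting matrices $g_i$ have entries in the same field
$\F_{Q^{\lambda d_\ell}}$, however large $m$ is, and their product is $g$.
Condition~\eqref{eq:claim} holds at the positions inside a child by the induction hypothesis.
It holds at the positions between two children by the definition of $U_\ell^+$.

It remains to find such a tuple for all $(A,g,B)$ in a nonempty open set, in such a way that
only finitely many open sets and integers $\lambda$ are used as the tree varies. We distinguish
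two cases.

\begin{enumerate}
\item \textbf{Case 1:} $m\leq4$. The map
\begin{equation}
\label{eq:mult}
(A,z_1,\ldots,z_m,B)\longmapsto(A,\ z_1\cdots z_m,\ B)
\end{equation}
is dominant from the set of admissible tuples to $L\times Y\times R$. Lemma~\ref{lem:lift}
provides the open set and $\lambda$. They depend only on $(L,Y_1,\ldots,Y_m,R)$, and there are
finitely many such lists by Lemma~\ref{lem:finite}.

\item \textbf{Case 2:} $m\geq5$. Now $Y_1=\cdots=Y_m=Y$ and $Y\circ Y=Y$. Hence the triple
$(L_j,Y_j,R_j)$ depends only on whether $j$ is the first, the last, or an intermediate index.
Choose $m_0\in\{3,4\}$ with $m_0\equiv m\pmod 2$. For a tuple $(A,z_1,\ldots,z_{m_0},B)$,
write
\[
a=z_1,\qquad z=z_2,\qquad b=z_3\cdots z_{m_0}.
\]
Let $X$ be the set of admissible tuples of this length for which $(a,z,b)\in O$ and
\begin{equation}
\label{eq:back}
(Aaz,\ z',\ zbB)\in U_\ell^+(L\circ Y,\ Y,\ Y\circ R),
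\end{equation}
with $O$ and $z'$ as in Lemma~\ref{lem:undo}. The left side of~\eqref{eq:back} is obtained by
forming $(A,a,z,b,B)$, applying $\iota$ to $(a,z,b)$, and multiplying the outer pairs. Each of
these three maps is dominant. Hence $X$ is nonempty and open.

Apply Lemma~\ref{lem:lift} to the map~\eqref{eq:mult} on $X$. This gives a nonempty open subset
of $L\times Y\times R$ and an integer $\lambda$, which depend only on $(L,Y,R,m_0)$. A point
$(A,g,B)$ of this set with entries in $\F_Q$ has a preimage in $X$ with entries in
$\F_{Q^\lambda}$. Lengthen the preimage to
\[
\big(A,\ a,\ z,\ \underbrace{z',z,\ \ldots,\ z',z}_{(m-m_0)/2\text{ pairs}},\
z_3,\ldots,z_{m_0},\ B\big).
\]
The entries of $z'$ also lie in $\F_{Q^\lambda}$. By~\eqref{eq:undo}, the product of the $m$
middle terms is still $azb=g$, and the triples in~\eqref{eq:adm} are as follows:
(i) at every copy of $z$, the triple is $(Aa,z,bB)$, as it was at $z_2$;
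(ii) at every copy of $z'$, it is the triple in~\eqref{eq:back};
(iii) at $z_1,z_3,\ldots,z_{m_0}$, it is unchanged.
The lengthened tuple is therefore admissible.
\end{enumerate}

Let $U_{\ell+1}(L,Y,R)$ be the intersection of $U_\ell(L,Y,R)$ with the finitely many open
subsets of $L\times Y\times R$ obtained in the two cases. Let $d_{\ell+1}$ be $d_\ell$ times
the product of the finitely many integers $\lambda$. This proves the claim for $\ell+1$.

To finish, take $\ell=9|\mathcal Y|$. For each $Y\in\mathcal Y$, fix one point of
$U_\ell(\{I\},Y,\{I\})$. These finitely many points have their entries in a common field
$\F_{p^\sigma}$. By Theorem~\ref{thm:simon}, the claim applies to every sequence of patterns.
With $L=R=\{I\}$, condition~\eqref{eq:claim} is exactly~\eqref{eq:generic}.
Proposition~\ref{prop:products} follows with $d=\sigma d_\ell$.\hfill$\square$

\section{Comparisons, node failures and remaining questions}
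\label{sec:disc}

\subsection{One Failure versus Two}
Theorems~\ref{thm:two} and~\ref{thm:main} together answer the question of
Section~\ref{sec:setup} for all $h\geq4$.

\begin{cor}
Let $h\geq4$ and $k\geq1$. A single finite alphabet admits $k$-robust static codes on all
$(h,k)$-feasible unicast networks if and only if $k=1$. The same is true for linear codes.
\end{cor}

The two proofs explain the difference. One failure tests only the transfer matrices before and
after the failed link. The code may then return to the same pair of matrices many times, as it
does in Case~2 above. Two failures also test the transfer between two positions. The chain in
Theorem~\ref{thm:two} uses this to forbid any repetition of the set $\mathcal K_i$.

Non-uniform capacities are essential for that lower bound. With unit capacities, a feasible
unicast network contains $h+k$ link-disjoint paths, and a Reed--Solomon code over any field
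with at least $h+k$ elements is $k$-robust.

\subsection{Node Failures}
Suppose that an intermediate node may also fail, in which case all its outgoing symbols are
erased.

\begin{cor}
The field in Theorem~\ref{thm:main} also suffices to protect against the failure of any one
link or any one intermediate node, provided that each such failure leaves a flow of value $h$
to every destination.
\end{cor}

\begin{proof}
Discard the nodes that cannot be reached from $S$. Split each remaining intermediate node into
an input node and an output node, joined by one link whose capacity is the total incoming
capacity. The new network is $(h,1)$-feasible, so Theorem~\ref{thm:main} gives a $1$-robust
linear code for it. Composing the two linear maps at each split node gives a code for the
original network. The failure of a node has the same effect as the failure of its joining link.
\end{proof}

\subsection{Remaining Questions}
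Our proof of Theorem~\ref{thm:main} takes a field extension at every level of the factorization
tree, and we have not estimated the resulting degree. The true growth in $h$ may be much closer
to the lower bound of Theorem~\ref{thm:rate}. The proof gives one field in each characteristic,
together with its extensions, and does not show that every sufficiently large field works.
Finally, the rates $h=2$ and $h=3$ with two or more failures are not covered by our results.

\appendices

\section{Proof of Lemma~\ref{lem:finite}}
\label{app:finite}
We use three facts from~\cite{Heintz}, valid over any algebraically closed field:
(i) an affine variety defined by $s$ equations of degree at most $t$, with $t\geq1$, has degree
at most $t^s$;
(ii) the closure of a linear projection of a variety has degree at most that of the variety;
(iii) an irreducible affine variety of degree at most $\Gamma$ is the common zero set of the
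polynomials of degree at most $\Gamma$ that vanish on it.

Let $Y$ be the value of $M_1,\ldots,M_n$. Replace the stars by distinct indeterminates, which
form a list $\xi$, and let $y$ be the list of the $W^2$ entries of the product. These entries
are polynomials over $\F_p$, of degree at most one in each indeterminate. The ideal of $Y$ is
the ideal of polynomial relations among them over $\K$. Let $\delta\leq W^2$ be the
transcendence degree of $\K(y)$ over $\K$.

Choose a sublist $\xi'$ of $\xi$ that is a transcendence basis of $\K(\xi)$ over $\K(y)$. The
remaining sublist $\xi''$ has exactly $\delta$ members. Consider a polynomial relation among
the entries of $y$ with coefficients in $\K(\xi')$. Clear the denominators and expand in
monomials of $\xi'$. Since $\xi'$ is algebraically independent over $\K(y)$, the coefficient of
each monomial is a relation over $\K$. Thus the relations over $\K(\xi')$ are generated by the
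ideal of $Y$.

It follows that, over an algebraic closure of $\K(\xi')$, the variety $Y$ is the closure of the
image of the map $\xi''\mapsto y$. The components of this map have degree at most $\delta$, so
its graph is defined by $W^2$ equations of degree at most $W^2$. The degree of a variety does
not change under an extension of algebraically closed fields. By (i) and (ii),
\[
\deg Y\leq\Gamma:=(W^2)^{W^2}.
\]
By (iii), $Y$ is determined by the space of polynomials of degree at most $\Gamma$ that vanish
on it. This space is the kernel of the substitution $\phi\mapsto\phi(y)$, which is a linear map
defined over $\F_p$. It is therefore spanned by polynomials over $\F_p$. There are finitely
many polynomials over $\F_p$ of degree at most $\Gamma$ in $W^2$ variables, so there are
finitely many possibilities for $Y$.

\section{Proof of Lemma~\ref{lem:lift}}
\label{app:lift}
Shrink $X$ to the set where one polynomial is nonzero, and add the inverse of this polynomial
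as a coordinate. We may thus assume that $X$ is an irreducible affine variety. Since $\pi$ is
dominant, it gives an inclusion of coordinate rings $\K[Z]\subseteq\K[X]$.

Apply Noether normalization over the fraction field of $\K[Z]$ and clear the denominators. We
obtain a nonzero $f\in\K[Z]$ and elements $t_1,\ldots,t_s\in\K[X]$, algebraically independent
over $\K[Z]$, such that $\K[X][1/f]$ is integral over $\K[Z][1/f][t_1,\ldots,t_s]$. For each
coordinate of $X$, fix a monic equation over the latter ring, and let $\nu$ bound their
degrees. These equations and $f$ involve finitely many constants, which lie in some field
$\F_{p^\tau}$.

Let $Z'=\{f\neq0\}$, and let $w\in Z'$ have coordinates in $\F_Q$. By the lying-over theorem,
there is a point of $X$ above $w$ at which $t_1=\cdots=t_s=0$. Each of its coordinates is a
root of a monic polynomial of degree at most $\nu$ over $\F_{Q^\tau}$. The lemma follows with
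$\lambda=\tau\,\nu!$.

\end{document}
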